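\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\def\Ann{\operatorname{Ann}}
\def\Aut{\operatorname{Aut}}
\def\ad{\operatorname{ad}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\str{\operatorname{str}}
\def\tr{\operatorname{tr}}
\def\Z{\mathbb{Z}}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\r{\mathfrak{r}}
\def\s{\mathfrak{s}}
\def\z{\mathfrak{z}}
\def\ol{\overline}
\def\sub{\subseteq}
\def\gev{\g_{\ol{0}}}
\def\god{\g_{\ol{1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
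\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Twisted traces on enveloping superalgebras: prime ideals, lying over, and the Dixmier map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any finite-dimensional Lie superalgebra over an algebraically closed field of characteristic zero. We prove that there is a bijection from the graded prime ideals of $\UU\g$ to the prime ideals of $\UU\gev$ under which every ideal lies over its image. It preserves primitivity and Gelfand--Kirillov dimension. Bijections of this kind were known for special families, such as the classical superalgebras of type I. The key input is that $\UU\g$ is an induced module for the twisted adjoint action, so that an even trace is determined by its restriction to $\UU\gev$. We apply this after reduction modulo $p$. Finally, for solvable $\g$ we construct the Dixmier map and prove that it is a bijection from coadjoint orbits to graded primitive ideals.
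\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional Lie superalgebra over an algebraically closed field $k$ of characteristic zero. The primitive ideals of $\UU\gev$ have been studied in depth, notably in \cite{Di,Du77,Du82,MR}. A basic problem is to use them to parametrize the graded primitive ideals of $\UU\g$.

We say that a graded prime ideal $P\sub\UU\g$ \emph{lies over} a prime ideal $Q\sub\UU\gev$ if $Q\supseteq P\cap\UU\gev$ and the quotients $\UU\g/P$ and $\UU\gev/Q$ have the same Gelfand--Kirillov dimension. Such a $Q$ is minimal over $P\cap\UU\gev$. Already for $\mathfrak{gl}(1|1)$ this relation is many-to-many, and the question is whether it contains a bijection.

Letzter constructed bijections of primitive spectra for completely solvable Lie superalgebras in \cite{Le92}, and for the classical ones of type I in \cite{Le96}. The latter was lifted to simple modules in \cite{CM}. Musson treated $\mathfrak{osp}(1|2n)$ in \cite{Mu97}. For the other classical simple superalgebras, every graded primitive ideal annihilates a simple highest weight module \cite{Mu92}, and in the basic case the inclusions are studied in \cite{Co}. These works rely on a flag of ideals or on highest weight theory. To our knowledge the question for general $\g$ has remained open.

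\subsection{The bijection} We answer it with no hypothesis on $\g$.

\begin{thm}\label{main}
There is a bijection $\Phi$ from the graded prime ideals of $\UU\g$ to the prime ideals of $\UU\gev$ such that $P$ lies over $\Phi(P)$ for every $P$. Further, $P$ is graded primitive if and only if $\Phi(P)$ is primitive.
\end{thm}

This covers the superalgebras of type II, the queer and Cartan series, and superalgebras with arbitrary radical. The case of Gelfand--Kirillov dimension zero reads as follows.

\begin{cor}
The finite-dimensional simple $\g$-modules, up to parity, can be matched bijectively with the finite-dimensional simple $\gev$-modules so that each has its partner as a $\gev$-composition factor.
\end{cor}

\subsection{The restriction matrix} In Section \ref{prelim} we define multiplicities $m(P,Q)\in\Z_{\geq0}$, which are nonzero exactly when $P$ lies over $Q$. They are a form of the multiplicities in the additivity principle of \cite{JS}. Theorem \ref{main} will be deduced from the following.

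\begin{thm}\label{matrix}
Each row and each column of the matrix $(m(P,Q))$ has finitely many nonzero entries. The rows are linearly independent, and so are the columns.
\end{thm}

In particular, a graded prime ideal is determined by the primes it lies over, counted with multiplicity.

For the rows we use the idea behind Sherman's ghost distributions \cite{Sh}. There, odd vector fields spanning the odd tangent space identify a superspace locally with an induced superspace in the sense of Koszul, so its distributions form an induced module. For the space $G\times G/G$ this is the theorem of Gorelik \cite{Go} and Sergeev \cite{Se1} that $\UU\g\cong\Ind_{\gev}^{\g}\UU\gev$ under the twisted adjoint action. Sherman studies the invariants of this action. We use its invariant functionals instead, which include the ordinary even traces. To obtain traces from ideals of infinite codimension we pass to positive characteristic.

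The columns require a theorem on tensor products over an arbitrary Lie algebra. We prove it by the reduction to reductive algebras familiar from \cite{Di,Du82,MR}, followed by Jantzen's translation principle.

\subsection{The solvable case} For solvable $\g$ there is also a canonical parametrization. Extend $f\in\gev^*$ by zero on $\god$. A \emph{polarization} at $f$ is a graded subalgebra $\p$ which is maximal among graded isotropic subspaces for the form $f([-,-])$. Set
\[
M(f,\p)=\UU\g\otimes_{\UU\p}k_{\lambda},\qquad \lambda=f|_{\p}+\tfrac12\str_{\g/\p}\ad .
\]
Let $G_0$ be the algebraic adjoint group of $\gev$.

\begin{thm}\label{dixmier}
Let $\g$ be solvable. Every $f\in\gev^*$ has a polarization $\p$ for which $M(f,\p)$ is a simple graded module. The ideal $I(f)=\Ann M(f,\p)$ is the same for all such $\p$. The map $f\mapsto I(f)$ induces a bijection from $\gev^*/G_0$ to the set of graded primitive ideals of $\UU\g$.
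\end{thm}

For nilpotent $\g$ this is due to Herscovich \cite{He}, following Bell and Musson \cite{BM}. The finite-dimensional simple modules of solvable superalgebras were described by Kac and Sergeev \cite{Ka,Se2}. We do not assume that $\g$ is completely solvable.

\subsection{Outline of paper} Section 2 defines the multiplicities. Section 3 uses the twisted adjoint action to prove that the rows are independent. Section 4 concerns tensor products over Lie algebras, and Section 5 completes the proofs of Theorems \ref{main} and \ref{matrix}. Section 6 treats solvable superalgebras and depends only on Section 2.

\section{Preliminaries on multiplicities}\label{prelim}

In this section the base field may be any field of characteristic zero. Modules are graded and finitely generated. For a Lie algebra the grading plays no role. Standard facts on growth can be found in \cite{KL}.

\subsection{Dimension and multiplicity} Write $d(M)$ for the Gelfand--Kirillov dimension of a $\UU\g$-module. If $d(M)\leq d$, write $e_d(M)$ for its multiplicity in dimension $d$, computed from any good filtration. This is an additive function with values in $\Z_{\geq 0}$, and it vanishes exactly when $d(M)<d$. Restriction to $\gev$ changes neither $d(M)$ nor $e_d(M)$.

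Let $P$ be a graded prime and $A=\UU\g/P$. Then $A$ is a semiprime Noetherian ring. Each nonzero graded ideal of $A$ is essential, hence contains a regular element. If $a$ is regular then $Aa\cong A$, so $d(A/Aa)<d(A)$. Therefore
\begin{equation}\label{drop}
d(M)<d(A)\quad\text{if $M$ is an unfaithful or a torsion $A$-module.}
\end{equation}

\subsection{The groups $K_d(\g)$} Let $\CC_d(\g)$ consist of the modules $M$ with $d(\UU\g/\Ann M)\leq d$. Let $K_d(\g)$ be the abelian group generated by symbols $[M]$, $M\in\CC_d(\g)$, subject to additivity on short exact sequences, to $[\Pi M]=[M]$, and to $[M]=0$ when $d(M)<d$.

Every $M\in\CC_d(\g)$ has a finite filtration whose factors are killed by graded primes $P$ with $d(\UU\g/P)\leq d$. If $d(\UU\g/P)=d$, let $e_P(M)$ be the sum of $e_d$ over the factors killed by $P$. By \eqref{drop}, a module killed by two of these primes has dimension less than $d$. Taking common refinements, we see that $e_P$ is well defined and additive.

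\begin{lemma}\label{basis}
The group $K_d(\g)$ has a basis $\{s_P\}$, indexed by the graded primes with $d(\UU\g/P)=d$. The class of a module has nonnegative coefficients, and the class of a $\UU\g/P$-module is a multiple of $s_P$.
\end{lemma}
\begin{proof}
Call $N$ critical if $d(N)=d$ and all proper quotients of $N$ have smaller dimension. By induction on $e_d$, each class $[M]$ is a sum of classes of critical modules killed by such primes $P$.

Put $A=\UU\g/P$. A nonzero graded left ideal $I\sub A$ has dimension $d$, because $IA$ does and is a finite sum of images of $I$. Choose $I$ with $e_d(I)$ minimal. Then $I$ is critical, and we set $s_P=[I]$.

A critical $A$-module $N$ is faithful by \eqref{drop}, so there is a nonzero homogeneous map $I\to N$. Its cokernel has dimension less than $d$. Its image then has dimension $d$, so its kernel is zero. Hence $[N]=s_P$. The functions $e_P$ show that the $s_P$ are independent.
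\end{proof}

\subsection{Restriction and induction} Let $\gev\sub\g'\sub\g$ be a subalgebra. Restriction and induction are exact and preserve $d(M)$. Restriction clearly takes $\CC_d(\g)$ to $\CC_d(\g')$.

For induction, let $M\in\CC_d(\g')$ have annihilator $I$. Then $\Ind M$ is killed by the left annihilator $J$ of the bimodule $\UU\g/(\UU\g)I$. This bimodule is finitely generated on the right, so $\UU\g/J$ embeds in a finite sum of copies of it. Thus $d(\UU\g/J)\leq d$.

We obtain maps $\Res$ and $\Ind$ between $K_d(\g)$ and $K_d(\g')$. Each sends a basis element to a nonempty sum of basis elements. For $\g'=\gev$, the PBW filtration gives
\begin{equation}\label{resind}
\Res\Ind[M]=[\Lambda\god\otimes M].
\end{equation}

\begin{definition}
Define $m(P,Q)$ by $\Res s_P=\sum_Q m(P,Q)s_Q$ in $K_d(\gev)$, where $d=d(\UU\g/P)$. Put $m(P,Q)=0$ if $d(\UU\gev/Q)\neq d$.
\end{definition}

The $\gev$-module $\UU\g/P$ is killed by $P\cap\UU\gev$ and contains $\UU\gev/(P\cap\UU\gev)$. Hence $m(P,Q)>0$ if and only if $P$ lies over $Q$.

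\section{The twisted adjoint action}

\subsection{Even traces} In this subsection $\g$ is defined over an algebraically closed field of characteristic $p>3$. Let $\delta$ be the parity automorphism of $\UU\g$. The twisted adjoint action is
\[
\ad'(y)u=yu-(-1)^{\ol{y}(\ol{u}+1)}uy .
\]
We need only the surjectivity of $\Ind_{\gev}^{\g}\UU\gev\to\UU\g$, for which Gorelik's argument works in this characteristic.

\begin{lemma}\label{trace}
A linear form $\tau$ on $\UU\g$ with $\tau(uv)=\tau(vu)$ and $\tau\circ\delta=\tau$ is determined by its restriction to $\UU\gev$.
\end{lemma}
\begin{proof}
For odd $y$ we have $\ad'(y)u=2yu-\ad(y)u$, and $\ad(y)$ preserves the PBW filtration. Induction on the degree gives
\[
\UU\g=\UU\gev+\ad'(\god)\,\UU\g .
\]
If $u$ is even then $\ad'(y)u$ is odd, and $\tau$ vanishes on odd elements. If $u$ is odd then $\ad'(y)u=yu-uy$. So $\tau$ vanishes on the second summand.
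\end{proof}

\begin{cor}\label{fd}
Let $x$ be a $\delta$-invariant element of the Grothendieck group of finite-dimensional ungraded $\UU\g$-modules. If the restriction of $x$ to $\gev$ is zero, then $x=0$.
\end{cor}
\begin{proof}
If $x\neq0$, we may divide by a power of $p$ and assume that $x$ is not divisible by $p$. The traces of distinct simple modules are linearly independent by the density theorem, so the trace of $x$ is nonzero. It is $\delta$-invariant and vanishes on $\UU\gev$, contradicting Lemma \ref{trace}.
\end{proof}

\subsection{Independence of the rows} We return to characteristic zero.

\begin{prop}\label{rows}
The map $\Res:K_d(\g)\to K_d(\gev)$ is injective.
\end{prop}
\begin{proof}
The class $[\UU\g/P]$ is a positive multiple of $s_P$. So it suffices to show that a relation
\begin{equation}\label{relation}
\sum_j a_j\Res[\UU\g/P_j]=0,\qquad a_j\in\Z,
\end{equation}
among distinct graded primes with $d(\UU\g/P_j)=d$ is trivial. Such a relation is a formal consequence of finitely many short exact sequences of $\gev$-modules of dimension at most $d$, and of finitely many inequalities $d(M)<d$. By \eqref{drop} we also have $d(\UU\g/(P_i+P_j))<d$ for $i\neq j$.

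The superalgebra $\g$, the graded ideals $P_j$, and all these modules and maps are defined over a finitely generated subring $R\sub k$ containing $1/6$. After inverting one element of $R$, the sequences are exact over $R$. By generic freeness over $S(\g_{\ol{0},R})$, we may also assume that the associated graded modules are free over $R$ in each degree. Reduce modulo a maximal ideal of $R$, and extend scalars to the algebraic closure $\mathbb F$ of the residue field. Exactness and Hilbert functions are preserved. We keep the same notation for the reductions, and write $p$ for the characteristic.

For each element $y_i$ of a basis of $\gev$, choose a monic $p$-polynomial $f_i$ with $f_i(\ad y_i)=0$ on $\g$. The elements $f_i(y_i)$ are central in $\UU\g$. They generate a subalgebra $Z\sub\UU\gev$ over which $\UU\g$ is finite. Thus $d(M)$ is the dimension of the support of $M$ in $\Spec Z$.

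Fix $i$. Let $\eta$ be the generic point of a $d$-dimensional component of the support of $\UU\g/P_i$, and let $\Omega$ be an algebraic closure of its residue field. If $d(M)\leq d$ then $M_\eta$ has finite length over $Z_\eta$. Put
\[
[M]_\eta=\sum_{n\geq0}\,[\,\Omega\otimes_{Z}(\eta^nM_\eta/\eta^{n+1}M_\eta)\,].
\]
This is a class of finite-dimensional ungraded modules over $\Omega\otimes_{\mathbb F}\g$, or over its even part if $M$ is a $\gev$-module. It is additive, commutes with restriction, and vanishes if $d(M)<d$.

By \eqref{relation}, the class $x=\sum_ja_j[\UU\g/P_j]_\eta$ has zero restriction. It is $\delta$-invariant because the $P_j$ are graded. Corollary \ref{fd} gives $x=0$. For $j\neq i$ we have $(\UU\g/(P_i+P_j))_\eta=0$, so $[\UU\g/P_i]_\eta$ and $[\UU\g/P_j]_\eta$ have no simple constituent in common. Since $[\UU\g/P_i]_\eta\neq0$, we conclude that $a_i=0$.
\end{proof}

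\section{Tensor products over Lie algebras}

In this section $\k$ is a finite-dimensional Lie algebra over an arbitrary field $K$ of characteristic zero, $U=\UU\k$, and $V\neq0$ is a finite-dimensional $\k$-module.

\subsection{Transition weights} For a prime $Q$ of a Noetherian ring $A$, write $E_Q$ for the Goldie quotient ring of $A/Q$.

\begin{definition}
Let $B$ be an $A$-bimodule which is free of finite nonzero rank on the right. Choose a composition series of the $(A,E_Q)$-bimodule $B\otimes_AE_Q$. The left annihilator of each factor is prime. Let $\omega_B(Q,Q')$ be the fraction of the length of $B\otimes_AE_Q$ over $E_Q$ contributed by the factors with left annihilator $Q'$.
\end{definition}

Thus $\omega_B(Q,-)$ is a probability measure on $\Spec A$ with finite support. We write $\omega_V$ when $B=V\otimes U$, where $U$ acts diagonally on the left and on the second factor on the right. It depends only on the composition factors of $V$.

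\begin{lemma}\label{weights}
Let $d=d(U/Q)$, and let $N$ be a composition factor of $V\otimes E_Q$ with left annihilator $Q'$. Then $d(U/Q')=d$, and the regular elements of $U/Q'$ act bijectively on $N$. The support of $\omega_V(Q,-)$ is the set of minimal primes over $\Ann(V\otimes U/Q)$, and
\[
\omega_V(Q,Q')=e_{Q'}(V\otimes U/Q)\,/\,e_d(V\otimes U/Q).
\]
\end{lemma}
\begin{proof}
Intersect the composition series with $V\otimes U/Q$. This gives a bimodule subquotient $N_0\sub N$ with $N_0E_Q=N$ and with left annihilator $Q'$. The PBW filtration of $V\otimes U/Q$ is good for both actions, so $N_0$ has the same dimension and multiplicity on both sides. Computing on the right, $d(N_0)=d$, and $e_d(N_0)$ is proportional to the length of $N$.

Since $N_0$ is finitely generated on the right, $U/Q'$ embeds in a finite power of it. Hence $d(U/Q')=d$. The $U/Q'$-torsion submodule of $N$ is a sub-bimodule, and it is proper by \eqref{drop}. So it is zero, and regular elements act injectively. They act bijectively because $N$ has finite length over $E_Q$.

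A product of the primes $Q'$ kills $V\otimes U/Q$, and there are no proper inclusions among them by \eqref{drop}. The remaining claims follow.
\end{proof}

\begin{lemma}\label{compare}
Let $\phi:U\to A$ be a homomorphism to a Noetherian ring. Suppose that the left $U$-action on $B=(V\otimes U)\otimes_UA$ extends to $A$, making $B$ an $A$-bimodule. Suppose that for each prime $P$ of $A$ the ideal $\phi^{-1}P$ is prime, and that regular elements of $U/\phi^{-1}P$ remain regular in $A/P$. Then $\phi^{-1}:\Spec A\to\Spec U$ pushes $\omega_B(P,-)$ forward to $\omega_V(\phi^{-1}P,-)$.
\end{lemma}
\begin{proof}
Put $Q=\phi^{-1}P$. Then $E_Q\sub E_P$, and
\[
M:=B\otimes_AE_P=(V\otimes E_Q)\otimes_{E_Q}E_P .
\]
The functor $-\otimes_{E_Q}E_P$ is exact and multiplies all lengths by one constant. Apply it to a composition series of $V\otimes E_Q$. Refine the resulting filtration jointly with a composition series of the $(A,E_P)$-bimodule $M$.

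A nonzero factor of the refinement belongs to a prime $Q'$ of $U$ and to a prime $P'$ of $A$. By Lemma \ref{weights} and finiteness of length, regular elements of $U/Q'$ act bijectively on it. Its annihilator in $U$ is therefore exactly $Q'$, so $\phi^{-1}P'\sub Q'$. But $\phi^{-1}P'$ is a prime containing $\Ann(V\otimes U/Q)$. By minimality, $\phi^{-1}P'=Q'$.
\end{proof}

The lemma applies to any extension of scalars $A=K'\otimes U$. Indeed, $A/P$ is generated over $U/Q$ by central elements, so $Q$ is prime and the $U/Q$-torsion in $A/P$ is an ideal. This ideal contains no regular element, so it is zero.

The goal of this section is the following.

\begin{thm}\label{tensor}
For all $K$, $\k$ and $V$, the following hold.
\begin{enumerate}
\item For each $Q$ there are only finitely many $Q'$ with $\omega_V(Q',Q)>0$.
\item Let $c:\Spec U\to\mathbb Q$ be nonzero with finite support. Then there are $Q\in\supp c$ and $Q'\in\Spec U$ such that
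\[
\omega_{V^*}(Q,Q')>0\quad\text{and}\quad\sum_{Q''}\omega_V(Q',Q'')\,c(Q'')\neq0 .
\]
\end{enumerate}
\end{thm}

Call $X\sub\Spec U$ \emph{saturated} if $\omega_V(Q,-)$ and $\omega_{V^*}(Q,-)$ are supported in $X$ for all $Q\in X$. The theorem makes sense for a saturated set, and it passes to saturated subsets; this is why $V^*$ appears in (2). It holds for $\Spec U$ if it holds for each member of a partition into saturated sets.

The contraction $\Spec(\ol K\otimes U)\to\Spec U$ is surjective with finite fibres \cite[\S3.4]{Di}. By Lemma \ref{compare}, after pulling back $c$, the theorem over $\ol K$ implies the theorem over $K$. We may therefore assume that $K$ is algebraically closed and that $V$ is semisimple.

\subsection{The reductive case}

\begin{prop}\label{reductive}
Theorem \ref{tensor} holds if $\k$ is reductive.
\end{prop}
\begin{proof}
Fix a Cartan subalgebra $\h$ with Weyl group $W$, and identify the centre $Z$ of $U$ with $S(\h)^W$. Let $\Omega\supset K$ be algebraically closed of infinite transcendence degree. For $\lambda\in\h_\Omega^*$, let $\z(\lambda)\sub Z$ be the ideal of functions vanishing at $\lambda$. It determines the orbit of $\lambda$ under $W\times\Aut(\Omega/K)$.

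Given a positive system, write $M(\lambda)$ and $L(\lambda)$ for the Verma and simple $\Omega\otimes U$-modules of highest weight $\lambda-\rho$. Put $J(\lambda)=\Ann_UL(\lambda)$. This ideal is unchanged if we move $\lambda$ by $\Aut(\Omega/K)$. We call $\lambda$ dominant if it is nonnegative on the positive coroots on which it is integral, and we write $W_{[\lambda]}$ for its integral Weyl group.

A prime $Q$ with $Q\cap Z=\z(\lambda)$ is the contraction of a prime of $\Omega\otimes U$ with central character $\lambda$: localize at $\z(\lambda)$ and extend scalars. Such a prime is primitive \cite[\S8.5]{Di}. By Duflo's theorem \cite{Du77}, \cite[Kap.~7]{Ja83}, if $\lambda$ is dominant then $Q=J(w\lambda)$ for some $w\in W_{[\lambda]}$. In particular, only finitely many primes have a given intersection with $Z$.

The annihilator of $V\otimes M$ depends only on that of $M$. So by Lemmas \ref{weights} and \ref{compare}, the support of $\omega_V(J(\lambda'),-)$ consists of the contractions of the minimal primes over $\Ann_{\Omega\otimes U}(V\otimes L(\lambda'))$. These are annihilators of composition factors, so their central characters are $\lambda'+\nu$ with $\nu$ a weight of $V$. If one of them contracts to $\z(\lambda)$, then $\z(\lambda')=\z(u\lambda-\nu)$ for some $u\in W$. This proves (1).

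For (2), let $\Lambda\sub\h^*$ be the group generated by the roots and the weights of $V$. Call $\lambda$ \emph{relevant} if $\z(\lambda)=Q\cap Z$ for some $Q\in\supp c$. Choose a relevant $\lambda$, and let $Y\sub\h^*$ be the $K$-subvariety with generic point $\lambda$. The translations preserving $Y$ form a vector subspace; let $\Lambda_0$ be its intersection with $\Lambda$. Choose a homomorphism $\xi:\Lambda\to\mathbb R$ with kernel $\Lambda_0$.

The $\epsilon\in\Lambda$ for which $\lambda+\epsilon$ is relevant form finitely many cosets of $\Lambda_0$. Replacing $\lambda$ by a translate, we may assume that $\lambda$ is relevant and that
\begin{equation}\label{extreme}
\epsilon\in\Lambda,\quad \lambda+\epsilon\text{ relevant}\quad\Longrightarrow\quad\xi(\epsilon)\leq0 .
\end{equation}
If $\langle\lambda,\alpha^\vee\rangle\in\Z$, then $\alpha^\vee$ is constant on $Y$. It therefore vanishes on $\Lambda_0$, and so $\xi(\alpha)\neq0$. Choose a positive system containing all roots with $\xi>0$. Applying \eqref{extreme} to $s_\alpha\lambda$ shows that $\lambda$ is dominant.

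Let $\nu$ be a weight of $V^*$ with $\xi(\nu)$ maximal, and put $\lambda'=\lambda+\nu$. Then $\nu$ is nonnegative on the positive integral coroots of $\lambda$. So $\lambda'$ is dominant, and an integral coroot vanishing on $\lambda'$ vanishes on $\lambda+\epsilon$ for all $\epsilon\in\Lambda_0$.

We use the translation principle \cite[2.10, 2.11]{Ja79}. For $u\in W_{[\lambda]}$, the translation functor $T_\epsilon$ from $\lambda'$ to $\lambda+\epsilon$ takes $M(u\lambda')$ to $M(u(\lambda+\epsilon))$. It takes $L(u\lambda')$ to $L(u(\lambda+\epsilon))$ or to $0$, and each $L(u(\lambda+\epsilon))$ arises in this way. Choose $Q\in\supp c$ with $Q\cap Z=\z(\lambda)$. Then choose $w\in W_{[\lambda]}$ with
\[
Q=J(w\lambda),\qquad T_0L(w\lambda')=L(w\lambda),
\]
and put $Q'=J(w\lambda')$.

In the Grothendieck group of category $\mathcal O$ we have
\[
[V\otimes M(u\lambda')]=\sum_{\nu'}[M(u(\lambda+\nu-\nu'))],
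\]
summed over the weights $\nu'$ of $V^*$ with multiplicity. By \eqref{extreme}, the terms with relevant central character are those with $\epsilon=\nu-\nu'\in\Lambda_0$. Their sum is $\sum_\epsilon[T_\epsilon M(u\lambda')]$. By linearity, the relevant part of $[V\otimes L(w\lambda')]$ is $\sum_\epsilon[T_\epsilon L(w\lambda')]$.

Thus the relevant composition factors have the form $L(w(\lambda+\epsilon))$, and $L(w\lambda)$ is one of them. Each $\lambda+\epsilon$ is a generic point of $Y$, so all these factors have annihilator $Q$ in $U$. Since $V\otimes L(w\lambda')$ is the direct sum of its components by central character, the support of $\omega_V(Q',-)$ meets $\supp c$ exactly in $Q$. Hence the sum in (2) is nonzero.

Finally, $V\otimes L(w\lambda')$ has a simple quotient $L$ with $\Ann_UL=Q$. By adjunction $L(w\lambda')$ embeds in $V^*\otimes L$, so $Q'\supseteq\Ann(V^*\otimes U/Q)$. Lemma \ref{weights} gives $d(U/Q')=d(U/Q)$, and then $\omega_{V^*}(Q,Q')>0$.
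\end{proof}

\subsection{Abelian ideals} Let $\a\sub\k$ be an abelian ideal which kills $V$. For a prime $Q$ of $U$, the ideal $\q=Q\cap S(\a)$ is a $\k$-stable prime \cite[\S3.3]{Di}. Fix $\q$, and let $X_\q$ be the set of primes giving rise to it. Let $C$ be the fraction field of $S(\a)/\q$, and let $r$ be the rank over $C$ of the derivations of $C$ induced by $\k$.

Elements of $S(\a)$ are locally ad-nilpotent on $U$, so we may form the Ore localization $A=C\otimes_{S(\a)}U$ of $U/\q U$. Then $\Spec A=X_\q$, with the same Goldie quotient rings. As $\a$ kills $V$, the left action of $U$ on $V\otimes A$ extends to $A$, and likewise for $V^*$. By Lemma \ref{compare}, $X_\q$ is saturated and its transition weights may be computed in $A$.

\begin{lemma}\label{abelian}
There is a Lie algebra $\s$ over $C$ of dimension $\dim\k-\dim\a+1-r$, acting on $V_C=C\otimes V$, such that $X_\q$ is identified with a saturated subset of $\Spec\UU\s$, compatibly with the weights for $V$ and $V^*$.
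\end{lemma}
\begin{proof}
Let $\s$ be the centralizer of $C$ in $C+C\k\sub A$. It is a Lie algebra over $C$ of the stated dimension, stable under $\ad\k$. Let $A'$ be the subalgebra it generates. Choose $x_1,\dots,x_r\in\k$ inducing $C$-independent derivations of $C$. By the PBW theorem, $A'$ is a quotient of $\UU\s$, and $A$ is free over $A'$ on either side, with basis the ordered monomials in the $x_i$.

Let $I$ be an ideal of $A$ and $I'=I\cap A'$. We claim that $I=I'A$. Otherwise choose $u\in I\setminus I'A$ of least degree $n\geq1$ in the $x_i$. Its part of degree $n$ gives a nonzero form $\ol u$ with coefficients in $A'/I'$. For $b\in C$, the commutator $[u,b]$ has smaller degree, so it lies in $I'A$. Hence
\[
\sum_i x_i(b)\,\partial\ol u/\partial x_i=0 .
\]
The vectors $(x_i(b))_i$ span $C^r$, so $\ol u=0$, a contradiction.

Suppose that $I$ is prime. The minimal primes over $I'$ are $\ad\k$-stable \cite[\S3.3]{Di}, and a product of them lies in $I'$. They generate ideals of $A$ whose product lies in $I$, so one of them equals $I'$. Thus contraction embeds $\Spec A$ in $\Spec\UU\s$, and $A/I$ is free over $A'/I'$.

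The map $\s\to(C+C\k)/C=C\otimes\k/\a$ makes $V_C$ an $\s$-module. The action of $\s$ on $V\otimes A=V_C\otimes_CA$ is the diagonal one, and the same holds for $V^*$. Now apply Lemma \ref{compare} to $\UU\s\to A$.
\end{proof}

\subsection{Proof of Theorem \ref{tensor}} We induct on $\dim\k$, for all fields at once. As above, $K$ is algebraically closed and $V$ is semisimple. Let $\r$ be the radical of $\k$. The ideal $\n=[\k,\r]$ is nilpotent and kills $V$. If $\n=0$ then Proposition \ref{reductive} applies.

If some abelian ideal of dimension at least two kills $V$, then Lemma \ref{abelian} and induction finish the proof. So assume there is none. The centre of $\n$ is then a line $Kz$.

The primes containing $z$ form a saturated set, to which induction applies through $\k/Kz$. It remains to treat the sets $X_\q$ for $\a=Kz$ and $z\notin\q$. If $z$ is not central in $\k$, then $\q=0$ and $r=1$, so Lemma \ref{abelian} again lowers the dimension. Assume therefore that $z$ is central.

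\emph{Suppose that $\n\neq Kz$.} Let $\m$ be the preimage of the centre of $\n/Kz$. The centre of $\m$ is an abelian ideal killing $V$, so it equals $Kz$. Thus $\m=H\oplus Kz$ is a Heisenberg algebra with $H\neq0$. Put $\k'=\{x\in\k:[x,H]\sub H\}$. Then $\k=H\oplus\k'$, and $\k'$ acts on $H$ symplectically.

In $A$ the element $z$ is a nonzero scalar of $C$, so $H$ generates a Weyl algebra $\mathcal W$ over $C$. Quadratic elements give a Lie homomorphism $\theta:\k'\to\mathcal W$ with $[\theta(x),h]=[x,h]$ for $h\in H$. The map $x\mapsto x-\theta(x)$ defines a homomorphism $\phi$ from $\UU(C\otimes\k')$ to the centralizer of $\mathcal W$. By the PBW theorem, $A=\mathcal W\otimes_C\operatorname{im}\phi$.

As $\mathcal W$ is central simple, contraction embeds $\Spec A$ in $\Spec\UU(C\otimes\k')$. Each prime quotient of $A$ is free over the image of $\phi$ in it. Since $H$ kills $V$, the element $\phi(x)$ acts on $V\otimes A$ by $x\otimes1+1\otimes\phi(x)$, and likewise for $V^*$. Lemma \ref{compare} and induction now apply.

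\emph{Suppose that $\n=Kz$.} A Levi subalgebra then centralizes $\r$, so there are $y,h\in\r$ with $[y,h]=z$. Define a character $\nu$ of $\k$ by $[y,x]=\nu(x)z$. For $t\in K$, the automorphism $x\mapsto x+t\nu(x)$ of $U[z^{-1}]$ equals $\exp(t\ad(y/z))$. It therefore fixes every prime not containing $z$.

Consequently we may twist each simple summand of $V$ by any multiple of $\nu$, without changing $\omega_V$ or $\omega_{V^*}$ on these primes. The element $h$ acts on each summand by a scalar, and $\nu(h)=1$. So we may arrange that $h$ kills $V$. Lemma \ref{abelian} for $\a=Kz\oplus Kh$ completes the induction. \qed

\section{The bijection}

\begin{proof}[Proof of Theorem \ref{matrix}]
The matrix is block diagonal with respect to $d$, so fix $d$. The rows are finite by definition, and independent by Proposition \ref{rows}. Put $V=\Lambda\god$.

Suppose that $m(P,Q)>0$. The counit $\Ind\Res M\to M$ is surjective, so $s_P$ occurs in $\Ind s_{Q'}$ for some $Q'$. By \eqref{resind} and Lemma \ref{weights}, $\omega_V(Q',Q)>0$. For fixed $Q$, Theorem \ref{tensor}(1) leaves finitely many $Q'$, hence finitely many $P$. So the columns are finite.

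A relation among the columns is a finitely supported function $c$ such that the functional $\sum_Qc(Q)e_Q$ vanishes on $\Res K_d(\g)$. By \eqref{resind}, this functional vanishes on $[V\otimes\UU\gev/Q']$ whenever $d(\UU\gev/Q')=d$. Lemma \ref{weights} then gives $\sum_Q\omega_V(Q',Q)c(Q)=0$ for all $Q'$. By Theorem \ref{tensor}(2), $c=0$.
\end{proof}

We recall Letzter's theorem \cite{Le89}: if $P'$ is a prime of $\UU\g$ and $Q$ is minimal over $P'\cap\UU\gev$, then $P'$ is primitive if and only if $Q$ is. A graded prime has the form $P=P'\cap\delta P'$ with $P'$ prime, and it is graded primitive exactly when $P'$ is primitive \cite{CoM}. Since $P$ and $P'$ have the same intersection with $\UU\gev$, we obtain:
\begin{equation}\label{prim}
\text{if $P$ lies over $Q$, then $P$ is graded primitive}\iff Q\text{ is primitive.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the bipartite graph which joins $P$ to $Q$ when $m(P,Q)\neq0$. By Theorem \ref{matrix} it is locally finite, and any $n$ vertices on one side have at least $n$ neighbours. M.~Hall's marriage theorem \cite{Ha} gives an injection along edges from each side into the other. The Schr\"oder--Bernstein construction combines these into a bijection along edges. The last assertion is \eqref{prim}.
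\end{proof}

\begin{remark}[\textbf{Caution}]
The bijection $\Phi$ is not unique in general, and we do not claim that it preserves inclusions. The matrix $(m(P,Q))$, on the other hand, is canonical.
\end{remark}

\section{Solvable Lie superalgebras}

We now assume that $\g$ is solvable. For a character $\nu$, write $t_\nu$ for the action of $k_\nu\otimes-$ on ideals and on the groups $K_d$. The characters fixing a given ideal form a Zariski closed subgroup, hence a vector subspace. Each orbit is therefore an affine space.

\subsection{A canonical bijection} As in \cite{BM,Le92}, we work one dimension at a time. Our subalgebras need not be ideals.

\begin{lemma}\label{rankone}
Let $\g'\supseteq\gev$ be a subalgebra of codimension $(0|1)$, and let $\mu$ be the character of $\gev$ on $\g/\g'$. Then $\mu$ extends to $\g$. There is a bijection $b$ from the basis of $K_d(\g)$ to that of $K_d(\g')$ such that, for each basis element $s$,
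\[
\Res s=b(s)\quad\text{or}\quad\Res s=(t_{\mu/2}+t_{-\mu/2})\,b(s).
\]
\end{lemma}
\begin{proof}
The $\g$-module $\Ind_{\g'}^{\g}k$ is an extension of $k$ by an odd line of weight $\mu$. So $\mu$ extends to $\g$, and the tensor identity gives $\Ind\Res=1+t_\mu$. The PBW filtration gives $\Res\Ind=1+t_\mu$. Both maps commute with $t_{a\mu}$ for $a\in k$.

The map $1+t_\mu$ is injective on basis elements, because $t_{2\mu}s=s$ implies $t_\mu s=s$. Hence $\Res$ and $\Ind$ are injective on basis elements.

Call a basis element $s'$ of $K_d(\g')$ typical if $\Ind s'$ is a basis element. Call a basis element $s$ of $K_d(\g)$ typical if $\Res s$ is not one. We count terms in the two identities above.

If $s'$ is typical then so is $\Ind s'$. If $s$ is typical then $\Res s$ has two terms, both typical, and one of them induces to $s$. Thus $\Ind$ is a bijection between the typical elements. In the same way, $\Res$ is a bijection between the atypical ones.

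Put $b(s)=\Res s$ for atypical $s$, and $b(\Ind s')=t_{\mu/2}s'$ for typical $s'$. Since $t_{\mu/2}$ preserves typicality, $b$ is a bijection with the required property.
\end{proof}

\begin{prop}\label{centre}
For a graded prime $P$, the primes it lies over form a finite, centrally symmetric subset of one orbit of the characters of $\gev$. Let $b(P)$ be its centre. Then $b$ is a bijection from the graded primes of $\UU\g$ to the primes of $\UU\gev$, and it restricts to a bijection of primitive ideals.
\end{prop}
\begin{proof}
By Lie's theorem, $\god$ has a complete flag of $\gev$-submodules $V_i$. Each $\gev\oplus V_i$ is a subalgebra. Composing the bijections of Lemma \ref{rankone}, we get a bijection $b$ with
\[
\Res s_P=\prod_{i\in T}(t_{\mu_i/2}+t_{-\mu_i/2})\,s_{b(P)},
\]
where $\mu_i$ is the weight of $V_i/V_{i-1}$ and the set $T$ depends on $P$. So $b(P)$ is a centre of symmetry. A nonempty finite subset of an affine space has at most one such centre. The last claim follows from \eqref{prim}.
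\end{proof}

\begin{cor}\label{selfdual}
A self-dual finite-dimensional simple $\g$-module is trivial.
\end{cor}
\begin{proof}
The image of its annihilator under $b$ is the centre of its set of $\gev$-weights. Duality negates this centre, so it is zero. The same is true of the trivial module, and $b$ is injective.
\end{proof}

\subsection{Polarizations}

\begin{prop}\label{polarization}
Every $f\in\gev^*$ has a polarization $\p$ for which $M(f,\p)$ is simple.
\end{prop}
\begin{proof}
Put $B(x,y)=f([x,y])$. We induct on $\dim\g$.

Suppose first that some graded ideal $\a$ is isotropic and not contained in $\ker B$. Then $\g'=\a^\perp$ is a proper subalgebra containing $\a$. By induction, $\g'$ has a polarization $\p$ at $f|_{\g'}$ for which the corresponding $\g'$-module $M'$ is simple. We have $\a\sub\p$, so $\p^\perp\sub\g'$, and $\p$ is a polarization of $\g$. Moreover
\[
M(f,\p)=\Ind_{\g'}^{\g}N,\qquad N=k_\theta\otimes M',\qquad\theta=\tfrac12\str_{\g/\g'}\ad .
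\]
The ideal $\a$ acts trivially on $\g/\p$, and $f([\g',\a])=0$. So $\a$ acts on $N$ by the scalars $f$.

We now use Blattner's argument, as in \cite[\S5.3]{Di}. For $a\in\a$, the operator $a-f(a)$ lowers the PBW filtration of $\Ind N$ by one. On $S(\g/\g')\otimes N$ it induces the superderivation given by the linear form $B(a,-)$. These forms exhaust $(\g/\g')^*$. Hence every nonzero submodule meets $N$, and $\Ind N$ is simple.

Now suppose that there is no such ideal. Let $\z$ be the largest graded ideal inside $\ker B$. If $\z=\g$, take $\p=\g$. Otherwise let $\a/\z$ be a minimal ideal of $\g/\z$. It is abelian, so $B$ induces a $\g$-invariant form on it. This form is nonzero by our assumption, hence nondegenerate. By Corollary \ref{selfdual}, $\a/\z$ is a trivial module. It is spanned by an odd element $x$ with $B(x,x)\neq0$.

We have $\g=\a^\perp\oplus kx$ and $[\g,x]\sub\z$, so $\a^\perp/\z$ is an ideal of $\g/\z$. If it were nonzero, it would contain a second minimal ideal, spanned by an element $x'$ with the same properties. An isotropic combination of $x$ and $x'$ would then span, together with $\z$, an isotropic ideal not contained in $\ker B$. This is excluded.

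Therefore $\g=\z\oplus kx$, and we take $\p=\z$. The module $M(f,\p)$ has dimension $(1|1)$, and $x^2$ acts on it by $\frac12B(x,x)\neq0$. So it is simple.
\end{proof}

\subsection{The Dixmier map} We use the classical theorem for the solvable Lie algebra $\gev$ \cite[Ch.~6]{Di}. The annihilator $I_0(f)$ of the twisted induced $\gev$-module is primitive and independent of the polarization, and $I_0$ induces a bijection from $\gev^*/G_0$ to the primitive ideals of $\UU\gev$. For a character $\nu$, the tensor identity gives $I_0(f+\nu)=t_\nu I_0(f)$.

\begin{proof}[Proof of Theorem \ref{dixmier}]
Let $\p$ be a polarization for which $M(f,\p)$ is simple, and let $P$ be the annihilator of this module. The weights of $\p_{\ol0}$ on $\god/\p_{\ol1}$ are restrictions of weights $\beta_1,\dots,\beta_n$ of $\gev$ on $\god$.

Filter $M(f,\p)$ by the number of odd factors. The graded pieces are the $\gev$-modules induced from the $\p_{\ol0}$-modules $\Lambda^j(\god/\p_{\ol1})\otimes k_\lambda$. So $M(f,\p)$ has a $\gev$-filtration whose factors are induced from the characters
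\[
f+\tfrac12(\pm\beta_1\pm\dots\pm\beta_n)+\tfrac12\tr_{\gev/\p_{\ol0}}\ad
\]
of $\p_{\ol0}$. Adding a character of $\gev$ to $f$ does not change the form on $\gev$, so $\p_{\ol0}$ is a polarization at each of the shifted functionals.

The minimal primes over $P\cap\UU\gev$ are therefore the ideals
\[
t_{\frac12(\pm\beta_1\pm\dots\pm\beta_n)}I_0(f).
\]
Their quotients all have the same dimension, so they are exactly the primes that $P$ lies over. Their centre of symmetry is $I_0(f)$. Thus $P=b^{-1}(I_0(f))$, which does not depend on $\p$. The theorem now follows from Propositions \ref{centre} and \ref{polarization} and the bijectivity of $I_0$.
\end{proof}

\end{document}
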